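# Attractor and Transient Scales in the Kauffman Net

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kauffman net consists of $N$ binary variables, each updated by a random Boolean function of two random inputs. We prove that, with high probability, the attractor reached from a random configuration has period at least $\exp[(\frac1{18}-o(1))\ln^2N]$, and the transient is at least of order $N^{1/3}$. Both bounds are attained on a set of realizations whose probability stays away from zero, so neither $1/18$ nor $1/3$ can be improved. The proofs show that the annealed description of the dynamics remains accurate in a fixed net up to times of order $N^{1/3}$, far beyond the logarithmic times reached by tree approximations.

---

Kauffman proposed that much of the order in living cells is generic in large random regulatory networks, and that the most lifelike networks lie between frozen and chaotic dynamics [1]. Two times measure this order: the length of the cycle on which a network settles, and the time it takes to settle. How do they grow with the size of the network?

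For the two-input net, Bhattacharjya and Liang [2] fitted power laws to simulated distributions of both times and concluded that neither has a typical value. They also saw the median period outgrow Kauffman's $\sqrt N$ law. In this Letter we prove that each distribution has a definite scale, and we determine it. Asymptotically no probability lies below the scale, and a positive amount lies at it.

The difficulty is that the same gates act at every step, so the history of the net is correlated with its wiring. We remove this correlation by declaring a few spins unknown and running the rest of the net in three-valued logic. At criticality the unknown values spread slowly enough for this to work up to time $N^{1/3}$.

The net has spins $S_i(t)\in\{0,1\}$, $1\le i\le N$, which evolve by
$$S_i(t+1)=f_i\big(S_{j_i}(t),S_{j'_i}(t)\big).$$
The *gate* $g_i=(f_i,j_i,j_i')$ consists of one of the 16 Boolean functions and two inputs, with repetitions allowed. All functions, inputs and initial bits are uniform and independent. The transient $T$ is the first time at which $S(t)$ lies on a cycle, and $P$ is the period of that cycle. We write $C$ for absolute constants and $\|X\|_m=(\mathbb E|X|^m)^{1/m}$.

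Derrida and Pomeau [3] located the critical point with the annealed approximation, in which the gates are redrawn at each step. For a fixed net, tree approximations justify it for times up to order $\ln N$ [4]. Mean-field theory predicts that the fraction of flipping spins decays as $1/t$ [5]. Almost all spins freeze [6,7]. Using loops of logarithmic length, Lynch [8] proved that the mean period is superpolynomial, and that for most realizations the period averaged over initial states exceeds some power of $N$.

Scaling arguments give $N^{2/3}$ nonfrozen spins and $N^{1/3}$ relevant spins, arranged mostly in loops [9,10]. This picture has been used to model the period as a least common multiple [11]. For the critical one-input net, Bavisetty et al. [12] deduced the typical attractor length $\exp[(\frac18+o(1))\ln^2N]$ from the Erdős–Turán theorem [13], and left higher connectivity open. With two inputs, knowing the loops is not enough. The second inputs keep overwriting a loop for a time comparable to its length, and could erase its contents.

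To state the results, extend each function to the alphabet $\{0,1,*\}$. It returns $*$ unless all replacements of its starred arguments by bits give the same value. We say that $x$ *refines* $y$ if they agree wherever $y$ is not $*$. Gates preserve refinement.

Let $W(t)$ be the trajectory started from all stars. Each $W(t+1)$ refines $W(t)$, so $W(t)$ equals a limit $W(\infty)$ from some first time $\tau$ on. Spins that carry a bit in $W(\infty)$ are *frozen*: they hold that bit from time $\tau$ on in every trajectory. Let $V$ be the set of other spins and $U=|V|$.

An input of a spin in $V$ is *live* if it lies in $V$ and the function still depends on it after the frozen values are substituted. The live inputs define a directed graph on $V$. A *loop* is a cycle of this graph whose spins each have only one live input. Let $\mathcal S$ be the event that every cycle of this graph is a loop.

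**Theorem 1 (attractors).** *We have $p_0:=\liminf_N\Pr(\mathcal S)>0$. For every $\varepsilon>0$, as $N\to\infty$,*
$$\Pr\big(\ln P<(\tfrac1{18}-\varepsilon)\ln^2N\big)\to0,\qquad 
\Pr\big(\mathcal S,\ \ln P>(\tfrac1{18}+\varepsilon)\ln^2N\big)\to0 .$$

**Theorem 2 (transients).** *For all $t\ge1$ and $x\ge1$,*
$$\Pr(T\le t)\le Ct^3/N,\qquad \Pr\big(\mathcal S,\ T>xN^{1/3}\big)\le C/x .$$

Thus, for each fixed $p\in(0,p_0)$, the $p$-quantile of $P$ is $\exp[(\frac1{18}+o(1))\ln^2N]$ and that of $T$ is of order $N^{1/3}$. A power law with exponent at least one gives each doubling interval, up to a constant factor, no more probability than the earlier ones. By the theorems, no such law extends from small values up to these scales when $N$ is large.

Both lower bounds come from a description of the transient itself. Put $\psi(x)=x-x^2/2$, and let $d_0=\frac12$, $d_{t+1}=\psi(d_t)$ be the annealed recursion. Since $1/d_{t+1}=1/d_t+1/(2-d_t)$, we have $d_t\sim2/t$ and
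$$\frac3{2t+6}\le d_t\le\frac2{t+4}.\tag{1}$$

**Theorem 3.** *Let $A_t$ be the fraction of spins with $S_i(t)\ne S_i(t+1)$. For $1\le t\le N^{1/3}$,*
$$\mathbb E(A_t-d_t)^2\le Ct/N .$$

The *tree model* is the same dynamics on an infinite binary tree, with independent uniform functions and initial bits. Each vertex reads its two children.

**Theorem 4.** *Fix $k$ and times $0\le t_1<\dots<t_k=t$, with $1\le t\le N^{1/3}$. Given the net and its initial state, let $\mu$ be the law of $(S_i(t_1),\dots,S_i(t_k))$ for a uniform spin $i$, complemented with probability $\frac12$. Let $\nu$ be the law of the same vector at the root of the tree model. Then*
$$\mathbb E\,d_{\rm TV}(\mu,\nu)\le C_k(\ln N)^C\sqrt{t/N}.$$

We prove Theorems 3 and 4 at the end of the Letter, using only Lemma 1 and Lemma 2(a).

Our basic device is a three-valued form of the cavity method [14]. Given a set $H$ of $h$ spins, called *holes*, hold them at $*$ at all times. Let $Z^H(t)$ be the resulting trajectory when the other spins start from $S(0)$, and $W^H(t)$ the one when they start from $*$. The following facts are immediate.

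- Neither trajectory depends on the gates or initial bits of the holes.
- $S(t)$ refines $Z^H(t)$, and $Z^H(t')$ refines $W^H(t)$ for $t'\ge t$.
- Adding holes can only turn bits into stars.

Let $q_t(h)$ and $u_t(h)$ be the fractions of stars in $Z^H(t)$ and $W^H(t)$. A gate independent of a configuration with star fraction $q$ outputs $*$ with probability
$$\varphi(q)=q(1-q)+\tfrac78q^2=q-q^2/8 .$$

**Lemma 1.** *Let $m\ge1$ be an integer and $\eta=(h+mt)/N$. Then*
$$\|q_t(h)\|_m\le(t+1)\eta,\qquad \|u_t(h)\|_m\le\frac8{t+8}+\sqrt{8\eta}.$$

*Proof.* We may assume $\eta<1$. Let $r$ count the stars of $Z^H(s+1)$ outside $H$. Take $m$ distinct spins outside $H$ and add them to the holes. If they were all stars, their gates also output stars on the new configuration at time $s$, and they are independent of it. Hence
$$\mathbb E(r-m)_+^m\le \mathbb E\,r(r-1)\cdots(r-m+1)\le N^m\,\mathbb E\,\varphi(q_s(h+m))^m .$$
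The function $x\mapsto\varphi(x^{1/m})^m$ is concave on $[0,1]$, since its derivative is $(1-y)^{m-1}(1-2y)$ with $y=x^{1/m}/8$. Jensen's inequality gives
$$\|q_{s+1}(h)\|_m\le\varphi\big(\|q_s(h+m)\|_m\big)+\frac{h+m}N,$$
and the same holds for $u$.

We therefore iterate $x\mapsto\varphi(x)+\eta$ a total of $t$ times, starting from $\eta$ for $q$ and from $1$ for $u$. The first bound follows from $\varphi(x)\le x$. The second follows from $\varphi(x+\sqrt{8\eta})+\eta\le\varphi(x)+\sqrt{8\eta}$ and $\varphi(\frac8{s+8})\le\frac8{s+9}$, because $\varphi$ increases on $[0,4]$. ∎

The next lemma gives a rigorous form of the freezing picture of [10]. It uses the threshold construction familiar from critical epidemics [15].

**Lemma 2.**

*(a) The sequence $M_t=Nu_t(h)$ has the law of the recursion $M_0=N$, $M_{t+1}=h+R(M_t)$. Here $R(x)$ counts how many of $N-h$ independent uniform variables on $[0,1]$ lie below $\varphi(x/N)$.*

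*(b) Given $W$, the spins of $V$ independently have two live inputs with a probability $\kappa\le U/N$ depending only on $U/N$, and otherwise one. The live inputs are independent and uniform in $V$.*

*(c) $\|U\|_3\le CN^{2/3}$. For every $\delta>0$ the probability $\Pr(U\le\delta N^{2/3})$ has a positive lower limit. Its upper limit tends to $0$ as $\delta\to0$.*

*(d) $\Pr(\tau>xN^{1/3})\le C/x$ for $x\ge1$.*

*Proof.* Prescribing $W^H$ up to time $t$ imposes a separate condition on each gate. For a non-hole that is still a star at time $t$, the condition is just that its gate outputs $*$ on $W^H(t-1)$. Such spins therefore remain stars independently, each with probability $\varphi(M_t/N)/\varphi(M_{t-1}/N)$. This proves (a).

Similarly, given $W$, the gates of $V$ are independent and uniform among those that output $*$ on $W(\infty)$. Ten functions depend on both arguments, so $\kappa=\frac58u^2/\varphi(u)\le u$ with $u=U/N$. This proves (b).

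Now let $h=0$. The moment bound in (c) is Lemma 1 at $t=\lceil N^{1/3}\rceil$. In the representation (a), $U$ is the largest integer $x$ with $R(x)\ge x$. By Donsker's theorem for the lower tail of the empirical process, locally uniformly in $y$,
$$N^{-1/3}\big(R(yN^{2/3})-yN^{2/3}\big)\Rightarrow B(y)-y^2/8,$$
where $B$ is Brownian motion. The upper limit in (c) is thus at most $\Pr(B(y)\le y^2/8\text{ on }[\delta,1])$, which tends to $0$ with $\delta$.

For the lower limit, choose $y_0>\delta$ with $\Pr(U\le y_0N^{2/3})\ge\frac12$. This event is increasing in the uniform variables. So is the event that $R(x)<x$ throughout $[\delta N^{2/3},y_0N^{2/3}]$, whose probability has a positive lower limit. Increasing events are positively correlated by Harris's inequality [16], which completes (c).

For (d), put $Y_t=M_{t-1}-M_t$. Since $\varphi(x)/x$ decreases, $Y_{t+1}$ is conditionally binomial with $M_t$ trials and success probability at most $Y_t/(M_t+Y_t)$. Hence $\mathbb EY_t$ is nonincreasing. Using $-\ln(1-a)\le a/(1-a)$, we also get
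$$\mathbb E(z^{Y_{t+1}}\mid\text{past})\ge e^{-(1-z)Y_t}\qquad(0\le z\le1).$$
Iterating gives $\Pr(Y_{t+s}=0\mid\text{past})\ge z_s^{Y_t}$, where $z_0=0$ and $z_{s+1}=e^{z_s-1}$. The inequality $1-e^{-w}\le w/(1+w/2)$ yields $1-z_s\le2/s$, so $\Pr(Y_{t+s}>0)\le2\mathbb EY_t/s$.

For $n=\lceil N^{1/3}\rceil$, Lemma 1 gives $\mathbb EY_{2n}\le\mathbb EM_n/n\le CN^{1/3}$. Since $Y_t=0$ implies $\tau<t$, (d) follows. ∎

We turn to the attractors. After time $\tau$, a loop of length $\ell$ evolves by a bijection whose order divides $2\ell$. The key point is that the transient rarely leaves it in a state of shorter period.

**Lemma 3.** *Given $\gamma,\varepsilon>0$, there are $\ell_0$ and $N_0$ with the following property. If $N\ge N_0$, $\ell_0\le\ell\le N^{1/3-\gamma}$ and $0<s<\ell$, then the expected number of loops of length $\ell$ on which $S(t+s)=S(t)$ for all large $t$ is at most $\varepsilon/\ell$.*

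*Proof.* Fix large integers $K$ and $J$, and put $L=K\ell$. Terms $o(1)$ are uniform in $\ell$ and $s$ as $N\to\infty$.

*Planting the loop.* There are at most $(2N)^\ell/\ell$ ways to choose a cyclic sequence $\Gamma=(c_r)_{r\in\mathbb Z_\ell}$ and the input through which each $c_r$ reads $c_{r-1}$. By symmetry take this to be the first input. These connections have probability $N^{-\ell}$. The expected number is therefore at most $2^\ell/\ell$ times the probability, given the connections, that $\Gamma$ is a loop of the stated kind.

Make $\Gamma$ the set of holes. Let $f_r$ and $j_r$ be the function and second input of $c_r$, and put $v_r=W^\Gamma_{j_r}(L)$. For $\Gamma$ to be a loop, we need $f_r(0,y)\ne f_r(1,y)$ for some bit $y$ refining $v_r$. This has probability $\frac12$ if $v_r$ is a bit and $\frac34$ if it is a star. With $u=u_L(\ell)$, the cases in which some $v_r$ is a star contribute at most
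$$\frac1\ell\,\mathbb E\big[(1+u/2)^\ell-(1-u)^\ell\big]\le\frac3{2\ell}\,\mathbb E\big[\ell u\,e^{\ell u/2}\big]\le\frac C{K\ell}.\tag{2}$$
For the last step, expand the exponential. For large $N$, Lemma 1 gives $\|\ell u\|_m\le8/K+4\sqrt{mK\ell^3/N}\le9\sqrt m/K$ for all $m$.

In the remaining cases, $y_r:=Z^\Gamma_{j_r}(L)$ equals the bit $v_r$. We absorb the factor $2^\ell$ by conditioning each $f_r$ on $f_r(0,y_r)\ne f_r(1,y_r)$. Under the resulting law the $j_r$ remain independent and uniform. Gate $r$ applies a bijection $\sigma_r$ to its first input when its second input equals $y_r$. Otherwise, when we say that the second input *deviates*, it applies a map $\rho_r$ which is uniform among the four maps of $\{0,1\}$ to itself. The $\sigma_r$ and $\rho_r$ are independent of each other, of $Z^\Gamma$ and of the $j_r$.

For $x\in\mathbb Z_\ell$, let *token* $x$ have the value $X_x(t)=S_{c_{x+t}}(t)$. When all $v_r$ are bits, nothing deviates from time $L$ on. Eventual $s$-periodicity then implies
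$$X_x(L)=\omega_x\big(X_{x-s}(L)\big)\quad\text{for all }x,\tag{3}$$
where $\omega_x$ is a composition of the $\sigma_r$. For $\ell\ge3J$ we can choose $J$ disjoint pairs $\{x,x-s\}$. It remains to show that (3) is unlikely to hold for all of them.

*Passing to trees.* Before time $L$, the chosen tokens read each $j_r$ at $2JK$ distinct times. Consider the values of $Z^\Gamma$ at these times and at time $L$. The law of $Z^\Gamma$ is unaffected by the planting. By Theorem 4 and Lemma 1, the empirical law of these values, up to complement, is within expected total variation
$$C_{J,K}\big((\ln N)^C\sqrt{L/N}+L^2/N\big)=o(1/\ell)$$
of the tree law.

Given $Z^\Gamma$, the $j_r$ are independent samples. With probability $1-o(1)$ we can therefore couple the $\ell$ vectors, up to complement, with the root values of $\ell$ independent trees. When the coupling succeeds the vectors contain no stars, so they are the true values of $S$. Complementing does not change which values deviate. Thus it suffices to bound the probability of (3) when the second inputs are independent trees, with $y_r$ the root value at time $L$.

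*The tree calculation.* Condition on the functions in the trees and on all $y_r,\sigma_r,\rho_r$. A root value at time $t$ uses only the initial bits at depth $t$. Deviations at different times are therefore independent, and so are the $2J$ tokens.

For one tree and one time $t<L$, let $p$ be the conditional probability of a deviation. Let $\chi$ be the probability, given the functions, that the root equals $1$ at time $t$. The recursions $\varphi$ and $\psi$ are exact on the tree, so
$$\Pr(0<\chi<1)\le\frac8{t+8},\qquad \mathbb E\chi(1-\chi)=\frac{d_t}2\ge\frac3{4(t+8)}.$$
Since $p(1-p)=\chi(1-\chi)\le\frac14$, it follows that
$$\Pr\big(p(1-p)\ge\tfrac1{16}\big)\ge\frac1{t+8}.\tag{4}$$

The values at depth $t$ and time $L-t$ are fair bits, independent of each other and of the functions above them. Given those functions, $y_r$ therefore equals $1$ with probability $\chi$. This is an identity of Nishimori type [17], and it gives
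$$\mathbb E[-\ln(1-p)]=\mathbb E\big[-\chi\ln\chi-(1-\chi)\ln(1-\chi)\big]\le\frac6{t+8}.\tag{5}$$

Let $t_0=\lceil\ell/K\rceil$, with $\ell\ge9K$. Call a token *good* if both of the following hold along its path:

1. At some time in $[t_0,\ell)$ it meets a gate with $\rho_r=1-\sigma_r$ and $p(1-p)\ge\frac1{16}$.
2. The product of $1-p$ over the times in $[t_0,L)$ is at least $e^{-K}$.

The gates met before time $\ell$ are distinct. By (4), the first condition fails with probability at most $\exp(-\frac14\sum_{t_0\le t<\ell}\frac1{t+8})\le(2/K)^{1/4}$. By (5) and Markov's inequality, the second fails with probability at most $12(\ln K)/K$. Hence, outside an event of probability $CK^{-1/4}$, at least $J/2$ of the chosen tokens $x$ are good.

At the gate in the first condition, a good token takes either value with conditional probability at least $\frac1{16}$. With conditional probability at least $e^{-K}$, it meets no deviation afterwards. So it ends with either value with probability at least $e^{-K}/16$. By independence of the tokens, and including (2), the expected number of loops in the lemma is at most
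$$\frac1\ell\Big(CK^{-1/4}+(1-e^{-K}/16)^{J/2}+o(1)\Big).$$
Choose $K$, then $J$, then $\ell_0$ and $N_0$. ∎

*Proof of Theorem 1.* Condition on $U=n$ and use Lemma 2(b). Write $(n)_\ell$ for the falling factorial. If $n\le\delta N^{2/3}$ with $\delta\le1$, then $\kappa\sqrt n\le\delta^{3/2}$. The expected number of cycles that are not loops is then
$$\sum_\ell\frac{(n)_\ell}{\ell n^\ell}\big[(1+\kappa)^\ell-(1-\kappa)^\ell\big]\le2\kappa\sum_\ell e^{\kappa\ell-\ell(\ell-1)/2n}\le C\delta^{3/2}.$$
Taking $\delta$ small and using Lemma 2(c), we get $p_0>0$.

The expected number of loops of length $\ell$ is
$$\lambda_\ell=(1-\kappa)^\ell\frac{(n)_\ell}{\ell n^\ell}\le\frac1\ell e^{-\ell(\ell-1)/2n}.$$
Distinct loops are disjoint, so the expected number of ordered pairs of distinct loops with lengths $\ell,\ell'$ is at most $\lambda_\ell\lambda_{\ell'}$. A sum of $\ln\ell$ over the loops in any range of lengths therefore has variance $O(\ln^3N)$.

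By Lemma 2(c), we may assume that $n/N^{2/3}$ stays in a compact subset of $(0,\infty)$. The sum over all loops then has mean at most $\frac12\ln^2\sqrt n+O(\ln N)=(\frac1{18}+o(1))\ln^2N$. On $\mathcal S$ every spin of $V$ is driven by the loops, so $P$ divides twice the least common multiple of their lengths. Chebyshev's inequality gives the upper bound.

For the lower bound, fix a small $\gamma>0$ and keep only loops with $\ell\le N^{1/3-\gamma}$. For these $\lambda_\ell=(1+o(1))/\ell$, so in probability
$$\sum_{\rm loops}\ln\ell=\big(\tfrac12(\tfrac13-\gamma)^2+o(1)\big)\ln^2N.\tag{6}$$
Let $n_d$ count the kept loops with length divisible by $d$. Then $\mathbb En_d\le2(\ln N)/d$ and $\mathbb En_d(n_d-1)\le(2(\ln N)/d)^2$.

In the rest of this proof $p$ denotes a prime. The left side of (6) is $\sum_{p,\,a\ge1}n_{p^a}\ln p$. It exceeds $\sum_{p>2,\ n_p\ge1}\ln p$ by at most
$$\sum_{p,\ a\ge2}n_{p^a}\ln p+\sum_{p\le\ln N}n_p\ln p+\sum_{p>\ln N}n_p(n_p-1)\ln p,$$
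which has mean $o(\ln^2N)$.

Suppose an odd prime $p$ divides the length $\ell$ of a kept loop but does not divide $P$. That loop is then eventually periodic with period $s=2\ell/p<\ell$. By Lemma 3, the sum of $\ln p$ over all such primes has unconditional mean at most
$$O(\ln^2\ell_0)+\sum_{\ell\le N}\frac\varepsilon\ell\sum_{p\mid\ell}\ln p\le\varepsilon\ln^2N+O(1).$$
As $\varepsilon$ is arbitrary, this sum is $o(\ln^2N)$ in probability. The other odd primes with $n_p\ge1$ divide $P$. Hence $\ln P$ is at least the right side of (6), in probability, and we let $\gamma\to0$. ∎

The transients require much less work.

*Proof of Theorem 2.* For the first bound we may assume $t\le N^{1/3}$. Frozen spins do not flip on an attractor, so $T\le t$ implies $A_t\le U/N$. By (1), Theorem 3 and Lemma 2(c),
$$\Pr(T\le t)\le\Pr(A_t\le d_t/2)+\Pr(U/N\ge d_t/2)\le Ct^3/N .$$

Let $D$ be the number of spins in a longest self-avoiding path of the live graph, directed from inputs to outputs. On $\mathcal S$ the loops are periodic from time $\tau$, and periodicity spreads from them by one edge per step. Hence $T\le\tau+D$. By Lemma 2(d) and Markov's inequality, it suffices to show $\mathbb ED\le CN^{1/3}$.

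Consider the graph of Lemma 2(b) on $n$ spins, with $\kappa$ held fixed. We claim that a given spin $v$ begins a self-avoiding path of $s$ edges with probability at most $w_s$, where $w_0=1$ and $w_{s+1}=1-e^{-(1+\kappa)w_s}$.

To see this, first generate the graph on the other $n-1$ spins, and then redirect each of their live inputs to $v$ with probability $1/n$. A path of $s+1$ edges from $v$ requires a redirected input at a spin that begins a path of $s$ edges in the smaller graph. Whether a spin begins such a path does not depend on its own inputs. By induction, the number of eligible inputs has mean at most $(1+\kappa)(n-1)w_s$. Jensen's inequality and $(1-1/n)^{n-1}\ge e^{-1}$ prove the claim.

Using $1-e^{-w}\le w/(1+w/2)$ again, induction gives $w_s\le2\kappa+2/s$. All but the last $s$ spins of a longest path begin paths of $s$ edges. Taking $s=\lceil\sqrt n\rceil$, we obtain
$$\mathbb E(D\mid U=n)\le s+nw_s\le C(\sqrt n+n^2/N).$$
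Lemma 2(c) finishes the proof. ∎

We now prove the two results on the annealed description. Making a spin a hole frees its gate from the past, at the cost of creating stars. In Theorem 3 this cost is small because a star matters only at a gate whose other input is also unsettled. In both proofs we may take $N$ large.

*Proof of Theorem 3.* In $Z^H$, call a spin *quiet* at step $s$ if its values at times $s,s+1$ are equal bits, and *flipping* if they are opposite bits. Let $a_s(h)$ be the fraction of flipping spins and $b_s(h)$ the fraction that are not quiet. Both equal $A_s$ when $h=0$. In general
$$0\le b_s-a_s\le q_s+q_{s+1},\qquad b_s\le u_s .$$
Put $e_s=b_s(b_s-a_s)$. For $s\le t$ and $h\le2t+2$, Lemma 1 gives $\|u_s\|_4\le C/(s+1)$ and $\|q_s+q_{s+1}\|_4\le C(s+1)t/N$. Hence $\|e_s\|_2\le Ct/N$.

Apply an independent gate to $Z^H$ at times $s$ and $s+1$, and write $a,b$ for $a_s,b_s$. If its inputs contain no star and at least one of them flips, its output flips with probability $\frac12$. So the output flips with probability at least
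$$\tfrac12\big[(1-b+a)^2-(1-b)^2\big]\ge\psi(a)-e_s .$$
If exactly one input is not quiet, the output fails to be quiet with probability at most $\frac12$. So it fails to be quiet with probability at most
$$b(1-b)+\tfrac12a^2+(b^2-a^2)\le\psi(b)+e_s .$$

Adding holes cannot create quiet or flipping spins. The function $x\mapsto\psi(\sqrt x)^2$ is concave on $[0,1]$. The argument of Lemma 1 with $m=2$ therefore gives
$$\|b_{s+1}(h)\|_2\le\psi\big(\|b_s(h+2)\|_2\big)+Ct/N .$$
It also gives $\|b_0(h)\|_2\le\frac12+Ct/N$, since the initial bit of a new hole is fair and independent of its gate's output. As $\psi$ is increasing and 1-Lipschitz on $[0,1]$,
$$\|b_s(h)\|_2\le d_s+C(s+1)t/N\qquad(h+2s\le2t).\tag{7}$$

Adding a single hole gives the opposite inequality. For $h=t-s-1$,
$$\mathbb Ea_{s+1}(h)\ge\mathbb E\psi\big(a_s(h+1)\big)-Ct/N\ge\mathbb Ea_s(h+1)-\tfrac12d_s^2-Ct/N,$$
where we used $a_s\le b_s$, (1) and (7). In the same way $\mathbb Ea_0(t)\ge\frac12-Ct/N$.

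Summing over $s$ gives $\mathbb EA_t\ge d_t-Ct^2/N$, while (7) gives $\|A_t\|_2\le d_t+Ct^2/N$. Therefore
$$\mathbb E(A_t-d_t)^2\le Cd_tt^2/N+Ct^4/N^2\le Ct/N.\qquad∎$$

For several times, one-sided bounds no longer suffice. We instead work with a random number of holes, so that one more hole has little effect on average. A similar randomization is used in the pinning lemma of [18].

*Proof of Theorem 4.* Write $\lesssim$ for an inequality up to a factor $C_k(\ln N)^C$, and put $\theta=\sqrt{t/N}$. Note that $t^2/N\le\theta\le1/t$.

For $h\le2t$ and $s\le t$, outside an event of probability $O(N^{-5})$,
$$q_s\lesssim\frac{t^2}N,\qquad u_s\lesssim\frac1{s+1},\qquad|u_{s+1}-\varphi(u_s)|\lesssim\frac1{\sqrt{N(s+1)}}.\tag{8}$$
The first two bounds follow from Lemma 1 with $m=\lceil10\ln N\rceil$. The third follows from Lemma 2(a), because Bernstein's inequality gives $|R(x)-\mathbb ER(x)|\lesssim\sqrt x+1$ simultaneously for all integers $x\le N$. The exceptional event is negligible in all expectations below.

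*The effect of one hole.* Let $h$ be uniform on $\{t,\dots,2t-1\}$, let $H=\{1,\dots,h\}$, and take $i\notin H$. Expectations now include the average over $h$. Primes mark quantities computed with holes $H\cup\{i\}$. Let $E_s$ be the event $g_i(W'(s))=*$. For $s,\bar s\le t$ we claim
$$\mathbb E(q'_s-q_s)\lesssim\frac tN,\tag{9}$$
$$\sum_{s<t}\Pr\big(Z^H_i(s+1)\ne g_i(Z'(s))\big)\lesssim\frac{t^2}N,\tag{10}$$
$$\mathbb E\big[(q'_{\bar s}-q_{\bar s})\mathbf 1_{E_s}\big]\lesssim\frac t{N(s+1)}.\tag{11}$$

The average over $h$ in (9) telescopes and is at most $\mathbb Eq_s(2t)/t$, which proves (9).

In (10) the first value refines the second. The probability that they differ is thus the difference of their probabilities of being a star. This is at most $\mathbb E(q'_s-q_{s+1}+h/N)$. Summing over $s$ and using (9) proves (10).

For (11), independence gives $\mathbb E[q'_{\bar s}\mathbf 1_{E_s}]=\mathbb E[q'_{\bar s}\varphi(u'_s)]$. Telescoping in $h$ and using (8), we may remove the primes on the right at a cost $\lesssim t/(N(s+1))$. On the other hand, $W^H_i(s+1)=*$ implies $E_s$. By symmetry among the non-holes,
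$$\mathbb E[q_{\bar s}\mathbf 1_{E_s}]\ge\mathbb E\big[q_{\bar s}(u_{s+1}-h/N)\big].$$
By (8), the remaining difference satisfies
$$\mathbb E\big[q_{\bar s}(\varphi(u_s)-u_{s+1}+h/N)\big]\lesssim\frac{t^2}{N\sqrt{N(s+1)}}\lesssim\frac t{N(s+1)},$$
which proves (11).

*The tree recursion is nonexpanding.* Identify $*$ with $\frac12$. At step $r=0,\dots,t$, the *pattern* of a spin lists its values in $Z^H$ at those times $t_a-t+r$ that are nonnegative. From one step to the next its gate acts coordinatewise on the patterns of its inputs. At $k-1$ of the steps its initial bit is also appended. Let $\mu_r$ be the empirical law of the patterns, symmetrized under complement.

Let $Q_r(\alpha,\beta)$ be the law of the next pattern for a uniform function, independent input patterns with laws $\alpha,\beta$, and a fair appended bit when one is due. This law is symmetric under complement and is unchanged by symmetrizing $\alpha$ or $\beta$. The tree laws obey $\nu_{r+1}=\Phi_r(\nu_r):=Q_r(\nu_r,\nu_r)$, with $\nu_0$ a fair bit and $\nu_t=\nu$.

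On signed measures of total mass zero, use the norm dual to functions that are 1-Lipschitz for the $\ell^1$ distance between patterns. It is equivalent to total variation, with constants depending only on $k$. For $x,x',y\in\{0,\frac12,1\}$ and uniform $f$,
$$\mathbb E|f(x,y)-f(x',y)|\le\tfrac12|x-x'| .$$
Indeed, changing a bit $x$ to $*$ changes the output by $\frac12$ with probability $\frac12$ if $y$ is a bit, and with probability $\frac38$ otherwise. The triangle inequality covers a change from $0$ to $1$.

Since $Q_r$ is symmetric and bilinear, $\Phi_r$ has first derivative of norm at most $1$ on probability measures, and second derivative of norm at most $C_k$. By the chain rule, $\Psi_r=\Phi_{t-1}\circ\dots\circ\Phi_r$ has derivatives of norms at most $1$ and $C_kt$.

Fix a 1-Lipschitz function $\xi$ of the final pattern and set
$$G_r(\alpha)=\Big[\big(\Psi_r(\alpha)(\xi)-\nu(\xi)\big)^2+\theta^2\Big]^{1/2}.$$
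Then $G_r=G_{r+1}\circ\Phi_r$, and the first two derivatives of $G_r$ have norms at most $1$ and $C_k/\theta$. Also $G_0(\mu_0)\le\theta+h/N$.

*Comparing one step.* Put $\beta=\Phi_r(\mu_r)$. Let $\Lambda$ be the average of the derivative of $G_{r+1}$ along the segment from $\beta$ to $\mu_{r+1}$. Then
$$G_{r+1}(\mu_{r+1})-G_r(\mu_r)=\frac1N\sum_i\Lambda(\pi_i-\beta),$$
where $\pi_i$ is the symmetrized point mass at the pattern of spin $i$ at step $r+1$. The holes contribute at most $C_kh/N$ per step.

For $i\notin H$, define $\pi_i'$ by applying $g_i$ to the step-$r$ patterns of $Z'$ and appending $S_i(0)$ when it is due. Given $Z'$, the mean of $\pi_i'$ is $\beta'$, while $\Lambda'$ is determined. Thus $\mathbb E\Lambda'(\pi_i'-\beta')=0$, and
$$|\mathbb E\Lambda(\pi_i-\beta)|\le\mathbb E\|\pi_i-\pi'_i\|+\mathbb E\Delta_r+\frac{C_k}\theta\,\mathbb E\big[(\Delta_r+\Delta_{r+1})\|\pi_i'-\beta'\|\big],\tag{12}$$
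where $\Delta_r=\|\mu_r-\mu_r'\|$. Adding a hole only turns bits into stars, so $\Delta_r$ is at most a sum of $k$ terms of the form $q'_s-q_s$. By (9) and (10), the first two terms of (12), summed over $r$, are $\lesssim t^2/N$.

For the last term, suppose no bit is appended at this step, and let $s+1$ be the earliest time in the new pattern. Outside $E_s$, the pattern defining $\pi'_i$ is all zeros or all ones, and these two have the same symmetrization. Hence
$$\|\pi_i'-\beta'\|\le C_k\big(\mathbf 1_{E_s}+\varphi(u_s')\big).$$
By (8), (9) and (11), the last term of (12) is $\lesssim t/(\theta N(s+1))$. Each $s$ occurs at most $k$ times. At the $k-1$ steps where a bit is appended, (9) gives the bound $\lesssim t/(\theta N)$. The sum over all steps is therefore $\lesssim t/(\theta N)=\theta$.

Adding up the steps gives $\mathbb E|\mu_t(\xi)-\nu(\xi)|\le\mathbb EG_t(\mu_t)\lesssim\theta$. Apply this with $\xi$ equal to half the indicator of each pattern. Finally, $S$ refines $Z^H$, so $\mathbb E\,d_{\rm TV}(\mu,\mu_t)\lesssim t^2/N\le\theta$. ∎

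In summary, a fixed Kauffman net follows the annealed $2/t$ decay of activity until times of order $N^{1/3}$, and so it is unlikely to settle sooner. Its long loops emerge from this transient with enough randomness to contribute almost all of their lengths to the period. This yields the scales $N^{1/3}$ and $\exp(\frac1{18}\ln^2N)$, which are attained whenever all cycles of the live graph are loops, up to events of small probability. We have not bounded either time from above for the other realizations, nor evaluated $p_0$. For the medians we therefore obtain only the lower bounds, and the form of the far tails studied in [2] is not settled here.
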